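\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\title{Sharp convergence criteria for the elapsed time model\\ with strong inhibitory and excitatory coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elapsed time model is a nonlinear renewal equation for a network of neurons. For firing rates with an absolute refractory period, C\'aceres, Perthame, Salort and Torres proved convergence to equilibrium, without a rate, under a monotonicity condition. We replace it by a necessary and sufficient condition, which admits strongly excitatory networks and discontinuous activities, and we obtain an exponential rate.

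For a general bounded inhibitory firing rate, we prove convergence without the non-degeneracy assumptions needed so far, and we characterize the Lipschitz rates for which it is exponential. Under the usual lower bound on the firing rate, the exponent is independent of the strength of inhibition and a weak excitation can be added. Finally, in the strongly excitatory case with an absolute refractory period, we determine when all continuous activities converge, and we build periodic solutions with a continuum of periods.
\end{abstract}

\noindent\makebox[1in]{\hrulefill}\newline
2020 \textit{Mathematics Subject Classification.} 35B40, 35B10, 35Q92, 92B20.\newline
\textit{Keywords and phrases.} Age-structured equations; Neural networks; Exponential convergence; Delay equations; Periodic solutions.

\section{Introduction}

A basic question about a network of neurons is whether its activity settles down or keeps oscillating. In the elapsed time model of Pakdaman et al. \cite{PPD}, exponential relaxation under weak coupling has been obtained by entropy methods \cite{PPD,PPD2}, by spectral methods in Mischler and Weng \cite{MW}, and by Doeblin's method in Ca\~nizo and Yolda\c{s} \cite{CY}. We are concerned with strong coupling. The model reads
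\begin{equation}\label{eq}
\begin{cases}
\partial_t n+\partial_s n+p(s,N(t))\,n=0, & t>0,\ s>0,\\
N(t)=n(t,0)=\int_0^\infty p(s,N(t))\,n(t,s)\,ds, & t>0,\\
n(0,s)=n_0(s), & s>0.
\end{cases}
\end{equation}
Here $s$ is the time since the last discharge, $n_0$ is a probability density and $N$ is the activity. The firing rate $p(s,u)$ is a Borel function, and we always assume $0\le p\le p_\infty$. It is inhibitory if it is non-increasing in $u$, and excitatory if it is non-decreasing in $u$.

C\'aceres, Perthame, Salort and Torres \cite{CPST} studied the case of an absolute refractory period,
\begin{equation}\label{step}
p(s,u)=\varphi(u)\one_{\{s>\sigma\}},\qquad \sigma>0,\qquad \varphi\text{ continuous},\qquad 0<p_0\le\varphi\le p_\infty .
\end{equation}
Set $\psi(u)=u/\varphi(u)$. Their main result \cite[Theorem 3]{CPST} states that all solutions converge to the steady state if $\varphi$ is smooth and $\psi'>0$ on $[0,p_\infty]$. They conjectured that the rate is exponential. They also asked for continuous periodic activities when $\varphi$ is not locally linear, and for periods which are not multiples of $\sigma$.

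For general Lipschitz inhibitory rates, Perthame, Rieutord and Salort \cite{PRS} discovered that the flow is non-expansive in $L^1$, and deduced convergence in two cases. If $p\ge p_0>0$ at all ages, which excludes a refractory period, it is exponential. If $p$ is strictly decreasing in $u$ at a suitable age, it holds without a rate. C\'aceres, Ca\~nizo and Torres \cite{CCT} analyzed the linearized equation. They expect exponential convergence under strong inhibition, and they conjecture that a steady state $(n^*,N^*)$ is stable whenever
\[
A^*:=\int_0^\infty\partial_up(s,N^*)\,n^*(s)\,ds<1 .
\]
For a different model, the inhibitory noisy integrate-and-fire equation, Bhattacharya \cite{B} recently obtained a relaxation rate independent of the coupling.

We improve \cite[Theorem 3]{CPST} and the convergence theorem of \cite{PRS} as follows.
\begin{itemize}
\item For the rates \eqref{step}, all solutions converge \emph{if and only if} there is a steady activity $N^*$ such that $\psi(u)<\psi(v)$ whenever $u<N^*<v$. The convergence is exponential when this condition holds in a non-degenerate way, in particular when $\psi'>0$ (Theorem \ref{thm:main}).
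\item For \emph{every} bounded inhibitory rate which is continuous in $u$, the steady state attracts all solutions as soon as it exists. For Lipschitz rates we find the exact condition for uniform exponential convergence (Theorem \ref{thm:inh}). If $p\ge p_0\one_{\{s>\sigma\}}$, we give an explicit exponent which does not depend on the inhibition, and we only need a bound on $\partial_up$ from above (Theorem \ref{thm:unif}).
\item For the rates \eqref{step} with arbitrarily strong excitation, all solutions with continuous activity converge, unless $\psi$ is constant near a steady activity (Theorem \ref{thm:cont}).
\end{itemize}

Section \ref{sec:red} fixes the notion of solution and recalls the delay equation. The convergence theorems are stated and proved in Section \ref{sec:conv}. In Section \ref{sec:per} we answer the two questions of \cite{CPST} on periodic solutions. Section \ref{sec:ex} contains two examples; the second shows that $A^*<1$ does not imply linear stability.

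\section{Solutions and the delay equation}\label{sec:red}

We write $x_\pm=\max(\pm x,0)$, and $\|\cdot\|$ is the norm of $L^1(0,\infty)$. Consider the linear problem
\begin{equation}\label{lin}
\partial_tv+\partial_sv+r(t,s)v=h(t,s),\qquad v(t,0)=b(t),\qquad v(0,\cdot)=v_0\in L^1,
\end{equation}
where $r\ge0$, $b$ and $\|h(t)\|$ are bounded. Integration along characteristics gives its unique solution $v\in C([0,\infty);L^1)$, and
\begin{equation}\label{bal}
\frac{d}{dt}\int_0^\infty v\,ds=b+\int_0^\infty h\,ds-\int_0^\infty rv\,ds .
\end{equation}
If $h,b,v_0\ge0$, then $v\ge0$ and, along almost every characteristic,
\begin{equation}\label{char}
v(t+\tau,s+\tau)\ge v(t,s)\exp\Big(-\int_0^\tau r(t+x,s+x)\,dx\Big).
\end{equation}

A \emph{solution} of \eqref{eq} is a pair $(n,N)$ such that $0\le N\in L^\infty(0,\infty)$, $n$ solves \eqref{lin} with $r=p(s,N(t))$, $h=0$, $b=N$, $v_0=n_0$, and $N=\int p(s,N)n\,ds$ almost everywhere. Then $\int n\,ds=1$ and $N\le p_\infty$. Pointwise statements on $N$ are understood outside a null set of times. In excitatory networks solutions may be non-unique and $N$ may jump \cite{CPST,STV}; we impose no selection rule.

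A \emph{steady state} is a probability density of the form $n^*(s)=N^*\exp(-\int_0^sp(x,N^*)\,dx)$, and $N^*$ is then called a \emph{steady activity}. In the case \eqref{step}, the steady activities are the zeros of
\[
F(u):=\sigma u+\psi(u)-1 .
\]
Since $F(0)=-1$ and $F>0$ on $[p_\infty,\infty)$, there are a smallest zero $\underline N$ and a largest zero $\overline N$.

The next lemma comes from \cite[Lemma 1 and Theorem 2]{CPST}. We include the proof because our activities are only measurable.

\begin{lem}\label{lem:delay}
Assume \eqref{step}. Given a solution, set $N(-s)=n_0(s)$ for $0<s<\sigma$, and $X(t)=\int_\sigma^\infty n(t,s)\,ds$. Then
\begin{equation}\label{delay}
\psi(N(t))=X(t)=1-\int_{t-\sigma}^tN,\qquad X'(t)=N(t-\sigma)-N(t)\qquad\text{for a.e. }t>0 .
\end{equation}
Conversely, a bounded periodic function $N\ge0$ with $\psi(N(t))+\int_{t-\sigma}^tN=1$ on $\R$ is the activity of a periodic solution.
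\end{lem}

\begin{proof}
We have $n(t,s)=N(t-s)$ for $s<\sigma$, and $N=\varphi(N)X$. This gives \eqref{delay}. For the converse, set $n(t,s)=N(t-s)\exp(-\int_0^sp(x,N(t-s+x))\,dx)$. Its mass $M(t)$ is finite and periodic. By \eqref{bal},
\[
M'=N-\varphi(N)\Big(M-\int_{t-\sigma}^tN\Big)=\varphi(N)(1-M).
\]
Hence $M\equiv1$, and $M'=0$ is the second equation of \eqref{eq}.
\end{proof}

Whenever a steady state has been fixed, we use the notation
\[
m=n-n^*,\qquad y=N-N^*,\qquad p^*(s)=p(s,N^*),\qquad q(t,s)=p(s,N(t)).
\]
In the case \eqref{step} we also set $z=X-\psi(N^*)$, so that
\begin{equation}\label{yz}
z(t)+\int_{t-\sigma}^ty=0,\qquad z'(t)=y(t-\sigma)-y(t).
\end{equation}

\begin{lem}\label{lem:dens}
Assume \eqref{step}. Then
\[
\|m(t)\|\le e^{p_0\sigma}\Big(e^{-p_0t}\|m(0)\|+\int_0^te^{-p_0(t-\tau)}\big(2|y(\tau)|+p_\infty|z(\tau)|\big)\,d\tau\Big).
\]
In particular, $n(t)\to n^*$ in $L^1$ if and only if $\int_{t-\sigma}^t|y|\to0$.
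\end{lem}

\begin{proof}
The function $m$ solves \eqref{lin} with $r=p^*$, $b=y$ and $h=(p^*-q)n$, and
\[
\|h\|=|\varphi(N^*)X-N|=|\varphi(N^*)z-y|.
\]
The damping factor along a characteristic of duration $\tau$ is at most $e^{-p_0(\tau-\sigma)}$, which gives the estimate. The last assertion follows from it and from $|z(t)|\le\int_{t-\sigma}^t|y|\le\|m(t)\|$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

We say that the convergence is \emph{uniformly exponential} if there are $C,\lambda>0$ such that every solution satisfies
\begin{equation}\label{exp}
\|n(t)-n^*\|+|N(t)-N^*|\le Ce^{-\lambda t}\|n_0-n^*\|,\qquad t>0 .
\end{equation}

\subsection{The optimal criterion for an absolute refractory period}

\begin{thm}[\bf Necessary and sufficient condition for convergence]\label{thm:main}
Assume \eqref{step}. The following are equivalent.
\begin{enumerate}
\item[(a)] Every solution converges in $L^1$ to a steady state.
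\item[(b)] Every periodic solution is stationary.
\item[(c)] There is a steady activity $N^*$ such that $\psi(u)<\psi(v)$ whenever $0\le u<N^*<v$.
\end{enumerate}
In this case the steady state is unique, and $N(t)\to N^*$ if $N^*$ is the only root of $\psi(u)=\psi(N^*)$. If moreover
\begin{equation}\label{kappa}
\kappa:=\inf_{u\in[0,p_\infty]\setminus\{N^*\}}\frac{\psi(u)-\psi(N^*)}{u-N^*}>0,
\end{equation}
then \eqref{exp} holds with $\lambda=\min\big(\frac{p_0}2,\frac1\sigma e^{-\sigma/\kappa}\big)$ and $C=C(p_0,p_\infty,\sigma,\kappa)$.
\end{thm}

Condition \eqref{kappa} at a steady activity implies (c), because $\psi>1>\psi(N^*)$ on $(p_\infty,\infty)$. For $\varphi\in C^1$, it says that $N^*$ is the only root of $\psi(u)=\psi(N^*)$ and that this root is simple. It holds under the hypothesis of \cite[Theorem 3]{CPST}, but it also allows any number of sign changes of $\psi'$.

The proof rests on two lemmas about the quantity
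\begin{equation}\label{L}
L(t):=z_-(t)+\int_{t-\sigma}^ty_-=z_+(t)+\int_{t-\sigma}^ty_+ ,
\end{equation}
where the two expressions agree by \eqref{yz}. Note that $2L(0)\le\|n_0-n^*\|$.

\begin{lem}\label{lem:L}
Under condition (c), $L$ is non-increasing and tends to $0$.
\end{lem}

\begin{proof}
By (c) we have $\psi(u)\le\psi(N^*)\le\psi(v)$ for $u<N^*<v$, and one of the two inequalities is always strict. For a.e. $t>0$, the point $(y(t),z(t))$ lies in the compact set
\[
G=\{(u-N^*,\psi(u)-\psi(N^*)):0\le u\le p_\infty\}.
\]
Changing the signs of $y$, $z$ and $G$ preserves \eqref{yz} and \eqref{L}. So we may assume that
\begin{equation}\label{sign}
y<0\iff z<0\qquad\text{for }(y,z)\in G .
\end{equation}
Then, almost everywhere,
\[
(z_-)'(t)=\one_{\{z(t)<0\}}\big(y(t)-y(t-\sigma)\big)\le-y_-(t)+y_-(t-\sigma).
\]
Hence $L'\le0$. Let $\ell$ be the limit of $L$, and suppose that $\ell>0$.

The function $z$ is Lipschitz on $[\sigma,\infty)$. Along some sequence $t_j\to\infty$, we therefore have $z(t_j+\cdot)\to Z$ locally uniformly, $y_-(t_j+\cdot)\rightharpoonup a$ and $y_+(t_j+\cdot)\rightharpoonup b$ weakly-$*$ on bounded intervals. The limits satisfy
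\begin{equation}\label{limit}
Z_-(t)+\int_{t-\sigma}^ta=\ell=Z_+(t)+\int_{t-\sigma}^tb,\qquad t\in\R .
\end{equation}
By \eqref{sign} and compactness, for each $\delta>0$ there is $\eta>0$ such that, on $G$, $z\le-\delta$ implies $y\le-\eta$, and $y\le-\delta$ implies $z\le-\eta$. Consequently, almost everywhere,
\begin{equation}\label{ab}
a>0\text{ and }b=0\quad\text{on }\{Z<0\},\qquad a\le\delta\quad\text{on }\{Z>-\eta\}.
\end{equation}
In particular $a=0$ a.e. on $U:=\{Z\ge0\}$. The set $U$ has positive measure, since otherwise $b=0$, $Z_+=0$ and $\ell=0$.

At a point of $U$ the Lipschitz function $Z_-$ is minimal. So, for a.e. $t\in U$, \eqref{limit} gives
\[
0=(Z_-)'(t)=a(t-\sigma)-a(t)=a(t-\sigma),
\]
and $t-\sigma\in U$ by \eqref{ab}. Discarding countably many null sets, we find $t_0$ such that $t_0-j\sigma\in U$ for all integers $j\ge0$. By \eqref{limit}, $a$ has integral $\ell$ on each interval $[t_0-(j+1)\sigma,t_0-j\sigma]$. We now sum over translates by $\sigma$, as in the proof of \cite[Theorem 3]{CPST}. For $t\in[t_0-\sigma,t_0]$ and $k\ge1$,
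\[
\sum_{j=0}^{k-1}Z_-(t-j\sigma)=k\ell-\int_{t-k\sigma}^ta\le k\ell-\int_{t_0-k\sigma}^{t_0-\sigma}a=\ell .
\]
Thus $Z_-$ is integrable on $(-\infty,t_0)$. Being Lipschitz, it tends to $0$ at $-\infty$. Letting $t\to-\infty$ in \eqref{limit} and using \eqref{ab}, we get $\ell\le\sigma\delta$ for every $\delta>0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Lexp}
Under condition \eqref{kappa}, $L(t_0+\sigma)\le(1-e^{-\sigma/\kappa})L(t_0)$ for all $t_0\ge0$.
\end{lem}

\begin{proof}
For $t>0$ we can write $y=c(t)z$, with $c$ measurable and $0\le c\le1/\kappa$. On $[t_0,t_1]$, where $t_1=t_0+\sigma$, define $z_1,z_2\ge0$ by
\[
z_1'=y_+(t-\sigma)-cz_1,\quad z_1(t_0)=z_+(t_0),\qquad z_2'=y_-(t-\sigma)-cz_2,\quad z_2(t_0)=z_-(t_0).
\]
Then $z=z_1-z_2$ by \eqref{yz}. Direct integration and the variation of constants formula give, respectively,
\[
z_i(t_1)+\int_{t_0}^{t_1}cz_i=L(t_0),\qquad z_i(t_1)\ge e^{-\sigma/\kappa}L(t_0).
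\]
The lemma follows, since
\[
2L(t_1)\le|z_1(t_1)-z_2(t_1)|+\int_{t_0}^{t_1}c\,(z_1+z_2)=2L(t_0)-2\min\big(z_1(t_1),z_2(t_1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). By Lemmas \ref{lem:dens} and \ref{lem:L}, (c) implies that every solution tends to $n^*$. This gives (a) and the uniqueness of the steady state.

Assume (b), and consider the two intervals
\begin{equation}\label{AB}
\mathcal A=\psi\big([0,\underline N)\big)\supset\big[0,\psi(\underline N)\big),\qquad
\mathcal B=\psi\big((\overline N,\infty)\big)\supset\big(\psi(\overline N),\infty\big).
\end{equation}
If they meet, there are $N_1<\underline N$ and $N_2>\overline N$ with $\psi(N_1)=\psi(N_2)$. As $F(N_1)<0<F(N_2)$, some $\alpha\in(0,\sigma)$ satisfies $\alpha N_1+(\sigma-\alpha)N_2+\psi(N_1)=1$. Following \cite[Theorem 5]{CPST}, take the $\sigma$-periodic function equal to $N_1$ on $[0,\alpha)$ and to $N_2$ on $[\alpha,\sigma)$. By Lemma \ref{lem:delay} it yields a non-stationary periodic solution, contrary to (b). So $\mathcal A$ and $\mathcal B$ are disjoint, and $\mathcal A$ lies below $\mathcal B$. In particular
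\[
1-\sigma\underline N=\psi(\underline N)\le\psi(\overline N)=1-\sigma\overline N .
\]
Hence $\underline N=\overline N$, and (c) holds.

Under (c) we have $|\psi(N)-\psi(N^*)|=|z|\le L\to0$. By compactness, $N\to N^*$ if $N^*$ is the only root. Under \eqref{kappa}, Lemmas \ref{lem:L} and \ref{lem:Lexp} give $\kappa|y(t)|\le|z(t)|\le L(t)\le e^{1-\lambda t}L(0)$. Then \eqref{exp} follows from Lemma \ref{lem:dens}.
\end{proof}

\subsection{General firing rates}

We now drop \eqref{step}, and suppose only that a steady state $(n^*,N^*)$ exists. By the intermediate value theorem, this is the case if $p$ is continuous in $u$ and $p\ge p_0\one_{\{s>\sigma\}}$. For $\eps\ge0$, consider the one-sided condition
\begin{equation}\label{I}
\big(p(s,u)-p^*(s)\big)(u-N^*)\le\eps\,(u-N^*)^2,\qquad s\ge0,\quad 0\le u\le p_\infty .
\end{equation}
It holds when $\partial_up\le\eps$, and it holds with $\eps=0$ for every inhibitory rate.

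\begin{thm}[\bf Convergence for all inhibitory networks]\label{thm:inh}
Let $(n^*,N^*)$ be a steady state.
\begin{enumerate}
\item[(i)] Assume \eqref{I} with $\eps=0$, and that $p(s,\cdot)$ is continuous at $N^*$ for a.e. $s$. Then every solution satisfies $n(t)\to n^*$ in $L^1$ and $N(t)\to N^*$.
\item[(ii)] Assume that $p$ is inhibitory and $K$-Lipschitz in $u$, for some $K>0$. Then the convergence is uniformly exponential if and only if there is $T_0>0$ such that
\begin{equation}\label{window}
\int_s^{s+T_0}p^*(x)\,dx\ge1\qquad\text{for all }s\ge0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[\bf Explicit rate for arbitrary inhibition and weak excitation]\label{thm:unif}
Let $(n^*,N^*)$ be a steady state with $p^*\ge p_0\one_{\{s>\sigma\}}$, where $p_0>0$ and $\sigma\ge0$. Set
\[
\lambda=\frac{p_0\,e^{-p_\infty\sigma}}{4(1+p_\infty\sigma)},
\]
and assume \eqref{I} with $\eps=\lambda/(4p_\infty)$. Then every solution satisfies
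\[
\|n(t)-n^*\|\le2e^{-\lambda t}\|n_0-n^*\|,\qquad|N(t)-N^*|\le p_\infty\|n(t)-n^*\| .
\]
\end{thm}

We write $m$ as the difference of two non-negative solutions of a linear problem. This turns the non-expansion property of \cite[Proposition 2.1]{PRS} into a form suited to lower bounds of Doeblin type, like those used in \cite{CY} for the linear equation. Set
\[
r=\max(q,p^*),\qquad h=(p^*-q)_+\,n-(q-p^*)_+\,n^* .
\]
Then $qn-p^*n^*=rm-h$, so $m$ solves \eqref{lin} with $b=y$. Let $m_1$ and $m_2$ solve \eqref{lin} with this $r$, and with data $(h_+,y_+,m(0)_+)$ and $(h_-,y_-,m(0)_-)$ respectively. They are non-negative and $m=m_1-m_2$. Since $\int m\,ds=0$, they have the same mass. We define
\[
\Lambda=\int_0^\infty m_i\,ds,\qquad J_i=\int_0^\infty rm_i\,ds,\qquad D=\min(J_1,J_2).
\]
Note that $0\le J_i\le p_\infty\Lambda$, and that $\|m(t)\|\le2\Lambda(t)$ with equality at $t=0$.

\begin{lem}\label{lem:split}
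If \eqref{I} holds with $\eps\le\frac12$, then
\[
\Lambda'\le2\eps p_\infty\Lambda-D,\qquad|y|\le p_\infty\|m\| .
\]
If $\eps=0$, then moreover $J_1-D=y_++\|h_+\|$ and $J_2-D=y_-+\|h_-\|$.
\end{lem}

\begin{proof}
Let $J=J_1-J_2=\int rm\,ds$. Integrating $qn-p^*n^*=rm-h$ gives $J=y+\|h_+\|-\|h_-\|$. If $y>0$, then \eqref{I} gives $\|h_-\|\le\eps y$. Hence $J\ge(1-\eps)y$ and $y+\|h\|=J+2\|h_-\|\le J+2\eps y$. The case $y<0$ is symmetric, and if $y=0$ then $h=0$ and $J=0$. In all cases
\[
|y|\le2|J|,\qquad|y|+\|h\|\le(1+4\eps)|J| .
\]
As $0\le r\le p_\infty$ and $\int m\,ds=0$, we have $2|J|\le p_\infty\|m\|\le2p_\infty\Lambda$, which bounds $y$. By \eqref{bal} and $J_1+J_2=|J|+2D$,
\[
2\Lambda'=|y|+\|h\|-J_1-J_2\le4\eps|J|-2D\le4\eps p_\infty\Lambda-2D .
\]
If $\eps=0$, then $h$ has the sign of $y$, so $J_\pm=y_\pm+\|h_\pm\|$. Finally $J_+=J_1-D$ and $J_-=J_2-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
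Let $T=\sigma+1/p_\infty$ and $\gamma=2\lambda T=\frac{p_0}{2p_\infty}e^{-p_\infty\sigma}\le\frac12$. For $t\ge\sigma$, \eqref{char} gives
\[
J_i(t)\ge p_0\int_0^\infty m_i(t,s+t)\,ds\ge p_0e^{-p_\infty t}\Lambda(0),\qquad i=1,2 .
\]
Hence $\int_0^TD\ge\gamma\Lambda(0)$. Since $2\eps p_\infty T=\gamma/4$, Lemma \ref{lem:split} yields $\Lambda\le e^{\gamma/4}\Lambda(0)$ on $[0,T]$, and
\[
\Lambda(T)\le(e^{\gamma/4}-\gamma)\Lambda(0)\le(1-\gamma/2)\Lambda(0)\le e^{-\lambda T}\Lambda(0).
\]
The same bounds hold for $\|m\|$. Restarting the construction at the times $T,2T,\dots$, we obtain $\|m(t)\|\le e^{3\gamma/4}e^{-\lambda t}\|m(0)\|$, and $e^{3\gamma/4}\le2$. The bound on $N$ is in Lemma \ref{lem:split}.
\end{proof}

Without a pointwise lower bound on $p^*$, the two populations $m_1$ and $m_2$ may fire at different times for a long while, and we have to follow repeated discharges. Let $f(s)=p^*(s)e^{-p_\infty s}$. Since $n^*$ is integrable, $\int_0^\infty p^*=\infty$. Thus $0<\|f\|\le1$ and $0\le f\le p_\infty$. In convolutions, functions defined on $(0,\infty)$ are extended by zero.

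\begin{lem}\label{lem:lower}
Let $J_i^0(t)=\int_t^\infty rm_i\,ds$. Then
\begin{gather}
J_1\ge J_1^0+f*y_+,\qquad J_2\ge J_2^0+f*y_-,\label{renew}\\
\int_t^{t+T}J_i\ge\int_0^\infty m_i(t,s)\Big(1-e^{-\int_s^{s+T}p^*}\Big)ds,\qquad t,T\ge0 .\label{flux}
\end{gather}
For $t=0$, \eqref{flux} also holds with $J_i^0$ in place of $J_i$. Moreover, the convolution powers $f^{*k}$ are continuous for $k\ge2$, and there is $T_1>0$ such that at each $t\ge T_1$ one of them is positive.
\end{lem}

\begin{proof}
Recall that $p^*\le r\le p_\infty$. For $s<t$, \eqref{char} gives $m_1(t,s)\ge y_+(t-s)e^{-p_\infty s}$, and likewise for $m_2$. This proves \eqref{renew}. For \eqref{flux}, multiply \eqref{char} by $r(t+\tau,s+\tau)$ and integrate over $0<\tau<T$ and $s>0$. When $t=0$, the resulting left-hand side is $\int_0^TJ_i^0$.

The convolution of an integrable function with a bounded one is uniformly continuous. So $f*f$ is positive on some interval $(\alpha,\beta)$, and $f^{*2j}$ is positive on $(j\alpha,j\beta)$. These intervals cover a half-line.
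\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inh} (i)]
Any time can be taken as the initial time, so $\|m(t)\|$ is non-increasing by Lemma \ref{lem:split}. Suppose that its limit is $2\ell>0$. With the splitting started at time $0$, we have
\[
\ell\le\Lambda\le1,\qquad J_i\le p_\infty,\qquad\int_0^\infty D\le1 .
\]

\emph{Step 1: a closed inequality for $g:=f*y_-$.} For $0\le x\le N^*$, let
\[
\rho(x)=x+\int_0^\infty\big(p(s,N^*-x)-p^*(s)\big)n^*(s)\,ds\ge0 .
\]
By Lemma \ref{lem:split}, $J_2-D=\rho(y_-)$. By dominated convergence, $\rho(x)\to0$ as $x\to0$. Hence
\[
\Theta(j):=\inf_{0\le x\le N^*}\big\{x+(j-\rho(x))_+\big\}
\]
is positive for $j>0$. It is also non-decreasing and $1$-Lipschitz, with $\Theta(0)=0$ and $\Theta(\rho(x))\le x$. Using $J_2\ge g$ from \eqref{renew}, we deduce
\begin{equation}\label{g}
y_-\ge\Theta(J_2)-D,\qquad g\ge f*\Theta(g)-f*D .
\end{equation}
The function $g$ is bounded and uniformly continuous, and $(f*D)(t)\to0$ as $t\to\infty$.

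\emph{Step 2: $g$ is bounded below on average.} Choose $T$ with $\int_T^\infty n^*\le\ell/2$ and $\int_0^Tf>0$. We have $m_-\le m_2$, $m_-\le n^*$ and $\|m_-\|\ge\ell$. Also $n^*(s)e^{-\int_s^{s+T}p^*}=n^*(s+T)$. Therefore \eqref{flux} gives
\[
\int_t^{t+T}J_2\ge\ell-\int_T^\infty n^*\ge\frac\ell2 .
\]
So $J_2\ge\ell/(4T)$ on a subset of $[t,t+T]$ of measure at least $\ell/(4p_\infty)$. By \eqref{g} and the integrability of $D$, there is $c_1>0$ such that, for large $t$,
\begin{equation}\label{avg}
\int_t^{t+2T}g\ge\Big(\int_0^Tf\Big)\int_t^{t+T}y_-\ge c_1 .
\end{equation}

\emph{Step 3: $\liminf_{t\to\infty}g(t)>0$.} Otherwise, along some $t_j\to\infty$, $g(t_j+\cdot)$ converges locally uniformly to a bounded continuous $g_\infty\ge0$ with $g_\infty(0)=0$. By \eqref{g}, $g_\infty\ge f*\Theta(g_\infty)$ on $\R$. We claim that $(f^{*k}*g_\infty)(0)=0$ for all $k\ge0$, the case $k=0$ being $g_\infty(0)=0$. If this holds for $k$, the inequality gives $(f^{*(k+1)}*\Theta(g_\infty))(0)=0$. Since $g_\infty$ and $\Theta(g_\infty)$ have the same zeros, it holds for $k+1$. By Lemma \ref{lem:lower}, $g_\infty$ vanishes on $(-\infty,-T_1]$. This contradicts \eqref{avg}.

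\emph{Step 4: conclusion.} For large $t$ we now have $J_2\ge g\ge c_2>0$, so $D\ge J_1J_2/p_\infty\ge c_2J_1/p_\infty$. Hence $J_1$ is integrable. But \eqref{flux} with $T\to\infty$ gives $\int_t^\infty J_1\ge\Lambda(t)\ge\ell$ for all $t$. This contradiction shows that $\|m(t)\|\to0$, and then $y(t)\to0$ by Lemma \ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inh} (ii)]
Assume \eqref{window}, and let $\theta=1/(1+K)$. As $\|h_\pm\|\le Ky_\pm$, Lemma \ref{lem:split} and \eqref{renew} give
\[
J_i-D\ge J_i^0-D+\theta f*(J_i-D),\qquad i=1,2 .
\]
The kernel $R=\sum_{k\ge1}\theta^kf^{*k}$ is bounded by $p_\infty/K$. Iterating the inequality, and using $J_i-D\ge0$ and $J_i^0\ge0$, we find
\[
J_i\ge R*J_i^0-R*D .
\]
Let $T=T_0+T_1+1$. By Lemma \ref{lem:lower}, the sum $\sum_{k\ge2}\theta^kf^{*k}$ is continuous and positive on $[T_1,T]$, so $R\ge c>0$ there. By \eqref{flux} and \eqref{window}, $\int_0^{T_0}J_i^0\ge\Lambda(0)/2$. Consequently
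\[
D(t)\ge\frac c2\Lambda(0)-\frac{p_\infty}K\int_0^TD\qquad\text{for a.e. }t\in[T-1,T].
\]
Integrating over this interval gives $\int_0^TD\ge\gamma\Lambda(0)$, where $\gamma=cK/(2K+2p_\infty)$ does not depend on the solution. Hence $\|m(T)\|\le(1-\gamma)\|m(0)\|$. Iteration and Lemma \ref{lem:split} give \eqref{exp}.

Conversely, assume \eqref{exp}. For bounded Lipschitz inhibitory rates, every probability density $n_0$ gives rise to a solution (see \cite{STV} and the appendix of \cite{PRS}). Choose successively $T$, $\delta\in(0,1)$ and $s_1$ such that
\[
2Ce^{-\lambda T}\le\tfrac12e^{-2},\qquad2KC\delta T\le1,\qquad\int_{s_1}^\infty n^*\le\tfrac12e^{-2}\delta .
\]
For $s\ge s_1$, take $n_0=(1-\delta)n^*+\delta\one_{(s,s+1)}$. Then $\|m(0)\|\le2\delta$, so $q\le p^*+2KC\delta$. By \eqref{char} and \eqref{exp},
\[
\delta\exp\Big(-1-\int_s^{s+T+1}p^*\Big)\le\int_s^\infty n(T,x)\,dx\le\int_s^\infty n^*+\|m(T)\|\le e^{-2}\delta .
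\]
Thus $\int_s^{s+T+1}p^*\ge1$ for $s\ge s_1$, and \eqref{window} holds with $T_0=s_1+T+1$.
\end{proof}

\subsection{Continuous activities in strongly excitatory networks}

We return to \eqref{step}. In the strongly excitatory case, \cite[Theorem 4]{CPST} gives convergence for certain monotone activities which stay in a region where $\psi'<0$. We show that continuity is essentially enough. A solution is called \emph{eventually continuous} if $N$ is continuous on some half-line $[t_0,\infty)$.

\begin{thm}[\bf Convergence of continuous activities]\label{thm:cont}
Assume \eqref{step}.
\begin{enumerate}
\item[(i)] Every eventually continuous solution converges in $L^1$ to a steady state if and only if no steady activity has a neighborhood on which $\psi$ is constant.
\item[(ii)] Let such a solution converge to $n^*$. If $\psi$ is differentiable at $N^*$ and $\psi'(N^*)\notin\{0,-\sigma\}$, then $n(t)$ and $N(t)$ converge exponentially fast.
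\item[(iii)] If a steady activity $N^*$ satisfies \eqref{kappa}, then every such solution satisfies
\[
|N(t)-N^*|=O(e^{-\lambda_\kappa t}),\qquad\lambda_\kappa=\frac{\kappa^2}{2\sigma(\sigma+\kappa)^2}.
\]
\end{enumerate}
\end{thm}

If $\psi$ is invertible, \eqref{delay} is an equation for $X$ of the type studied by Cooke and Yorke \cite{CoY} and Londen \cite{Lo}, for which energy identities like the next one are classical. The point of the lemma is that $\psi$ need not be invertible, and that neither $\psi$ nor $N$ need be differentiable.

\begin{lem}\label{lem:E}
Let $N$ be continuous on $[t_0,\infty)$, let $k\ge0$, and set
\[
E(t)=\Gamma(N(t))+\frac12\int_{t-\sigma}^t(N-k)^2,\qquad\Gamma(v)=\int_k^v\big(\psi(v)-\psi(u)\big)\,du .
\]
Then $E'=-\frac12(X')^2$ for $t>t_0+\sigma$. Consequently, the oscillation $\omega(t)$ of $X$ on $[t-\sigma,t]$ tends to $0$, and for large $t$
\begin{equation}\label{osc}
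\omega(t)^2\le2\sigma\big(E(t-\sigma)-E(t)\big).
\end{equation}
\end{lem}

\begin{proof}
For $t>t_0+\sigma$, $X$ is $C^1$ and $|X'|\le p_\infty$. With $v=N(t)$ and $w=N(t+\tau)$,
\[
\Gamma(w)-\Gamma(v)=(v-k)\big(X(t+\tau)-X(t)\big)+\int_v^w\big(\psi(w)-\psi(u)\big)\,du .
\]
Each $u$ between $v$ and $w$ is a value of $N$ at a time between $t$ and $t+\tau$. Hence $|\psi(w)-\psi(u)|\le p_\infty|\tau|$, and the last integral is $o(\tau)$. So $\Gamma(N)$ has derivative $(N-k)X'$, and by \eqref{delay}
\[
E'(t)=(N(t)-k)\big(N(t-\sigma)-N(t)\big)+\tfrac12(N(t)-k)^2-\tfrac12(N(t-\sigma)-k)^2=-\tfrac12X'(t)^2 .
\]
The Cauchy--Schwarz inequality gives \eqref{osc}. As $E$ is bounded and monotone, $\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
(i) If $\psi$ is constant near a steady activity $N^*$, then $N^*+\delta\sin(2\pi t/\sigma)$ is a periodic activity for small $\delta$, as in \cite[Proposition 1]{CPST}. Assume now that there is no such $N^*$. For large $t$, define the interval $I_t=N([t-\sigma,t])$ and the weighted mean
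\begin{equation}\label{W}
W(t)=\frac2{\sigma^2}\int_0^\sigma(\sigma-s)N(t-s)\,ds,\qquad
W'(t)=\frac2{\sigma^2}\Big(\sigma N(t)-\int_{t-\sigma}^tN\Big)=\frac2{\sigma^2}F(N(t)).
\end{equation}

Take any sequence $t_j\to\infty$. After extraction, $I_{t_j}\to[a,b]$ and $\frac1\sigma\int_{t_j-\sigma}^{t_j}N\to u\in[a,b]$. The oscillation of $\psi$ on $I_t$ is $\omega(t)$, so $\psi$ is constant on $[a,b]$. Passing to the limit in \eqref{delay} gives $F(u)=0$. By our assumption, $u\in\{a,b\}$. So the mean of $N$ on $[t_j-\sigma,t_j]$ has the same limit as its minimum or its maximum there. Therefore
\begin{equation}\label{sub}
\int_{t_j-\sigma}^{t_j}|N-u|\to0,\qquad W(t_j)\to u,\qquad F(u)=0 .
\end{equation}
By \eqref{sub} and Lemma \ref{lem:dens}, it remains to show that $W$ has a limit.

Suppose that $\alpha=\liminf W<\beta=\limsup W$. Every point of $[\alpha,\beta]$ is a limit point of $W$. So $F=0$ on $[\alpha,\beta]$, and $\psi$ is strictly decreasing there. Fix $\alpha<\alpha'<\beta'<\beta$. Since $W$ crosses $[\alpha',\beta']$ infinitely often, there are $t_j\to\infty$ with $W(t_j)\in[\alpha',\beta']$ and $W'(t_j)\ne0$. By \eqref{W}, $N(t_j)\notin[\alpha,\beta]$. For this sequence, $[a,b]$ contains $u\in[\alpha',\beta']$ and a point outside $(\alpha,\beta)$. Then $\psi$ is constant on a non-trivial subinterval of $[\alpha,\beta]$, a contradiction.

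For (ii) and (iii) we take $k=N^*$ in Lemma \ref{lem:E}, and we set $\mu(t)=\max_{[t-\sigma,t]}|z|$. Suppose that $N\to N^*$ and that $E(t)\le B\omega(t)^2$ for large $t$. Then $E$ decreases to $0$, and \eqref{osc} gives
\begin{equation}\label{geo}
0\le E(t)\le\Big(1-\frac1{1+2\sigma B}\Big)E(t-\sigma),\qquad\text{hence}\qquad
\omega(t)=O\Big(\exp\frac{-t}{2\sigma(1+2\sigma B)}\Big).
\end{equation}

(ii) Let $\nu=\psi'(N^*)$. By Lemma \ref{lem:dens}, any limit of intervals $I_{t_j}$ contains $N^*$, and $\psi$ is constant on it. As $\nu\ne0$, it is reduced to $N^*$. Hence $N\to N^*$ and $y=z/\nu+o(|z|)$. By \eqref{yz},
\[
0=z(t)+\int_{t-\sigma}^ty=\Big(1+\frac\sigma\nu\Big)z(t)+O(\omega(t))+o(\mu(t)).
\]
Since $|z(t)|\ge\mu(t)-\omega(t)$ and $\nu\ne-\sigma$, we get $\mu=O(\omega)$. Also $\Gamma(v)=O((v-N^*)^2)$, so $E=O(\mu^2)=O(\omega^2)$. By \eqref{geo}, $z$ and $y$ decay exponentially, and so does $\|m\|$ by Lemma \ref{lem:dens}.

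(iii) We know from Theorem \ref{thm:main} that $N\to N^*$. The function $z$ vanishes somewhere in $[t-\sigma,t]$: otherwise $y$ and $z$ would keep the same strict sign there, contradicting \eqref{yz}. Hence $\kappa|y|\le|z|\le\omega(t)$ on this interval. Moreover
\[
\Gamma(N)=yz-\int_{N^*}^N\big(\psi(u)-\psi(N^*)\big)\,du\le yz\le\frac{z^2}\kappa .
\]
So \eqref{geo} holds with $B=\frac1\kappa+\frac\sigma{2\kappa^2}$, for which $1+2\sigma B=(1+\sigma/\kappa)^2$.
\end{proof}

\begin{rmk}
If $\psi'>0$ on $[0,p_\infty]$, then $N=\psi^{-1}(X)$ is continuous, so (iii) applies to every solution covered by \cite[Theorem 3]{CPST}. The exponent has the optimal order as $\kappa\to0$. Indeed, for $\varphi\equiv1/\kappa$ and small $\delta$, the function $N^*+\delta\operatorname{Re}e^{\zeta t}$ is an activity whenever $\zeta\ne0$ solves $1+\kappa\zeta=e^{-\sigma\zeta}$. The root near $2\pi i/\sigma$ satisfies $-\operatorname{Re}\zeta\sim2\pi^2\kappa^2/\sigma^3\sim4\pi^2\lambda_\kappa$.
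\end{rmk}

\begin{rmk}
The strictly monotone activities of \cite[Theorem 4]{CPST} tend to a limit with $\psi'(N^*)<0$, and were expected there to do so exponentially. This is true exactly when $\psi'(N^*)\ne-\sigma$. One direction is (ii). If $\psi'(N^*)=-\sigma$, monotonicity gives $0<|N-N^*|\le|W-N^*|$, and \eqref{W} gives $W'=o(|W-N^*|)$. This excludes exponential decay.
\end{rmk}

\section{Periodic solutions under strong excitation}\label{sec:per}

The question of \cite{CPST} on continuous periodic activities has a negative answer.

\begin{prop}
Assume \eqref{step}. If a periodic solution has a continuous activity $N$, then $N$ is $\sigma$-periodic, and $\varphi(u)=Cu$ on the range of $N$ for some constant $C$.
\end{prop}

\begin{proof}
The function $E$ of Lemma \ref{lem:E} is periodic and non-increasing, so $X'=0$. By \eqref{delay}, $N$ is $\sigma$-periodic and $\psi(N)$ is a positive constant.
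\end{proof}

Once jumps are allowed, the period need not be commensurable with $\sigma$.

\begin{thm}[\bf A continuum of periods]\label{thm:per}
Assume \eqref{step} with $\varphi\in C^1$. Suppose that $\psi(u)>\psi(v)$ for some $u<N^*<v$, where $N^*$ is a steady activity. Then there is $\eta>0$ such that, for every $T>0$ with $\operatorname{dist}(\sigma,T\Z)\le\eta$, System \eqref{eq} has a solution of minimal period $T$ whose activity has exactly two jumps per period. This covers all small $T$ and all $T$ close to $\sigma$.
\end{thm}

\begin{proof}
The set $\mathcal A\cap\mathcal B$ of \eqref{AB} contains an open interval, namely $(\psi(\overline N),\psi(\underline N))$ if $\underline N<\overline N$, and $(\psi(v),\psi(u))$ otherwise. By Sard's theorem it contains a regular value $x_0>0$ of $\psi$. Choose $N_1<\underline N$ and $N_2>\overline N$ with $\psi(N_i)=x_0$, and set $\bar u=(1-x_0)/\sigma$. From $F(N_1)<0<F(N_2)$ we get $N_1<\bar u<N_2$. So, on some interval $[x_0-\delta,x_0+\delta]$, $\psi$ has two continuous right inverses with $0<h_1<\bar u<h_2$. Let $M=\max h_2$ and $\eta=\delta/M$.

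Let $k\in\Z$ satisfy $|\sigma-kT|\le\eta$. Denote by $\mathcal C$ the closed convex set of continuous $T$-periodic functions with values in $[x_0-\delta,x_0+\delta]$. For $X\in\mathcal C$, there is a unique $\alpha\in(0,T)$ such that
\[
\int_0^\alpha h_1(X)\,dt+\int_\alpha^Th_2(X)\,dt=T\bar u .
\]
It depends continuously on $X$, because the derivative of the left-hand side in $\alpha$ is at most $\max h_1-\min h_2<0$. Let $N_X$ be the $T$-periodic function equal to $h_1(X)$ on $[0,\alpha)$ and to $h_2(X)$ on $[\alpha,T)$. It has mean $\bar u$, so
\[
\mathcal T[X](t):=1-\int_{t-\sigma}^tN_X=x_0-\int_{t-\sigma}^{t-kT}(N_X-\bar u).
\]
Hence $|\mathcal T[X]-x_0|\le M\eta=\delta$, and $\mathcal T[X]$ is $M$-Lipschitz. Thus $\mathcal T\colon\mathcal C\to\mathcal C$ is continuous and compact, and it has a fixed point $X$ by Schauder's theorem. Then $\psi(N_X)=X=1-\int_{t-\sigma}^tN_X$, and Lemma \ref{lem:delay} applies. The minimal period is $T$ because $\{N_X<\bar u\}=[0,\alpha)+T\Z$.
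\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1: Strong excitation with a long refractory period}

Assume \eqref{step} with $\varphi\in C^1$ and $\varphi'\le K$, where $K>0$ is arbitrary. Then the convergence is uniformly exponential as soon as
\[
\sigma\ge Kp_\infty/p_0^2 .
\]
Indeed, $\psi'>0$ on $[0,\delta)$ with $\delta=p_0/K$. A steady activity satisfies $N^*<1/\sigma\le\delta p_0/p_\infty\le\delta$. So $\psi(N^*)<\delta/p_\infty\le\psi(v)$ for all $v\ge\delta$, and \eqref{kappa} holds. This applies to the sigmoid $\varphi(u)=(1+e^{-9u+3.5})^{-1}$ of \cite{CPST}. For that function $\psi'$ changes sign, so \cite[Theorem 3]{CPST} applies for no value of $\sigma$.

\subsection{Example 2: Instability with a gradual recovery}

One may ask whether the condition $\psi'>0$ still gives stability when the indicator in \eqref{step} is replaced by a non-decreasing function. It does not. The same example disproves, in the sense of linear stability, the conjecture of \cite{CCT} recalled in the introduction.

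\begin{prop}\label{prop:ce}
There are $\sigma,\ell>0$ and a smooth, bounded, increasing $\varphi>0$ with $\psi'>0$ everywhere, such that the rate
\[
p(s,u)=\varphi(u)a(s),\qquad a(s)=\one_{\{s>\sigma\}}+\one_{\{s>\sigma+\ell\}},
\]
has a linearly unstable steady state with $0<A^*<1$.
\end{prop}

\begin{proof}
Let $S(s)=e^{-\int_0^sa}$, $N^*=1/\|S\|$ and $\theta\in(0,1)$. Choose $\varphi$ smooth, bounded, increasing and concave, with $\varphi(u)=1-\theta+\theta u/N^*$ on $[0,N^*]$. Then $\varphi-u\varphi'\ge\varphi(0)>0$, so $\psi'>0$. Moreover $n^*=N^*S$ is a steady state, with $A^*=\theta$. The linearized equation is
\[
\partial_tv+\partial_sv+av=-\theta\,aS\,v(t,0),\qquad(1-\theta)\,v(t,0)=\int_0^\infty av\,ds .
\]
For $\operatorname{Re}\zeta>0$, the first equation has the solution, integrable in $s$,
\[
v(t,s)=e^{\zeta t}S(s)\Big(e^{-\zeta s}-\theta\int_0^sa(x)e^{-\zeta(s-x)}\,dx\Big).
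\]
Introduce the two functions of $\zeta$, independent of $\sigma$,
\[
Q_1=\int_0^\infty S(\sigma+\ell+x)e^{-\zeta x}dx=\frac{e^{-\ell}}{2+\zeta},\qquad
Q_0=\int_0^\infty S(\sigma+x)e^{-\zeta x}dx=\frac{1-e^{-(1+\zeta)\ell}}{1+\zeta}+e^{-\zeta\ell}Q_1 .
\]
Since $aS=-S'$, we have $\int_0^\infty a(x)(aS)(x+\tau)\,dx=S(\sigma+\tau)+S(\sigma+\ell+\tau)$. The boundary condition thus reads $1-\theta=e^{-\zeta\sigma}(Q_0+e^{-\zeta\ell}Q_1)-\theta(Q_0+Q_1)$. It holds if
\begin{equation}\label{disp}
e^{\zeta\sigma}=\Phi(\zeta):=\frac{Q_0+e^{-\zeta\ell}Q_1}{1-\theta+\theta(Q_0+Q_1)} .
\end{equation}
In that case the mass of $v$ is conserved, hence zero.

Take $\ell$ large with $e^{-i\ell}=(3-i)/\sqrt{10}$. At $\zeta=i$ we have $Q_0/Q_1=\frac{3-i}2e^\ell+O(1)$, and therefore
\[
\Big|\frac{Q_0}{Q_1}+e^{-i\ell}\Big|^2-\Big|\frac{Q_0}{Q_1}+1\Big|^2=(\sqrt{10}-3)\,e^\ell+O(1)>0 .
\]
Fix such an $\ell$, and then $\theta<1$ so close to $1$ that $\Phi$ is holomorphic near $i$ and $|\Phi(i)|>1$. For $\sigma=2\pi k$ with $k$ an integer, and $\zeta=i+w/\sigma$, \eqref{disp} becomes $e^w=\Phi(i+w/\sigma)$. By Hurwitz's theorem, for large $k$ this has a root $w$ close to $\log\Phi(i)$. Then $\operatorname{Re}\zeta>0$.
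\end{proof}

\section{Perspectives}

Theorems \ref{thm:main} and \ref{thm:inh} decide global convergence for the rates \eqref{step} and for bounded inhibitory rates which are continuous in the activity. For general excitatory rates the picture is incomplete. We do not claim that the threshold $\eps$ of Theorem \ref{thm:unif} is optimal, and Proposition \ref{prop:ce} shows that a sharp stability condition must involve the shape of the recovery function. That proposition concerns the linearized equation only, and we have not proved that the instability produces continuous periodic solutions. Finally, Theorem \ref{thm:per} uses the freedom to choose the jump times. It remains open which periodic solutions are stable, and which are selected by a vanishing synaptic delay.

\end{document}
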